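# Optimal suppression of atom-number fluctuations in optical lattices via tunneling control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from an array of coherent states, we determine how strongly the on-site atom number in an optical lattice can be squeezed in a given time. We treat the Bose–Hubbard model on an infinite lattice in the limit of large filling and optimize over all non-negative tunneling schedules. In a constant lattice, the variance settles above one half of its Poissonian value. Under optimal control it falls as $\sigma^2\simeq C_d\hbar/(2Ut)$, where $U$ is the on-site interaction, $t$ is the preparation time and $C_d$ is an explicit integral over the density of states, with $C_1=2$. We prove that no schedule does better and construct ramp-and-pulse sequences that reach this limit asymptotically.

## I. Introduction

Matter waves with sub-Poissonian number statistics dephase slowly under interactions, which makes them a resource for interferometry. They have been produced in arrays of highly occupied wells [1–3]. Their number variance $\sigma^2$ can be inferred from the collapse and revival of the interference pattern [4]. Zhou *et al.* [5] used this signal to follow an array of coherent states after sudden loading, and saw the statistics become sub-Poissonian in a constant lattice. This raises the question of how much squeezing a time-dependent lattice can produce in a given time.

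Several particular protocols have been analyzed. At large filling $\bar n$, Schützhold *et al.* [6] solved the exponential sweep of the tunneling rate, $J\propto e^{-\gamma t}$, and found the frozen variance $\bar n(1-e^{-2\pi\nu})/2\pi\nu$ with $\nu=\bar nU/\hbar\gamma$. Fischer *et al.* [7] solved several power-law sweeps. Ramps for finite chains have been optimized numerically and tested experimentally [8,9]. In a double well, optimal control does much better than a monotonic ramp, because parametric resonance amplifies the squeezing exponentially [10,11]. To our knowledge, neither the optimum for an extended lattice nor the possibility of a similar speedup has been established.

In this paper we find the optimum at large filling, including its leading constant. It replaces the finite gain of a constant lattice by a gain proportional to the preparation time, and it excludes exponential squeezing. The lower bound adapts the idea of the Bode–Fano sum rules of circuit theory [12], with the band energy playing the role of frequency. The matching protocol uses the classical ladder synthesis of Darlington [13].

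## II. Tunneling control procedure

We consider a periodic cubic lattice of side $L$ in $d$ dimensions. Up to a multiple of the conserved atom number, the Hamiltonian is

$$
\hat H=J(t)\sum_{\langle il\rangle}(\hat a_i-\hat a_l)^\dagger(\hat a_i-\hat a_l)+\frac{U(t)}2\sum_i\hat n_i(\hat n_i-1), \tag{1}
$$

with $J\ge0$ and $U>0$. As in Ref. [5], every site starts in the same coherent state, with mean occupation $\bar n$. We define

$$
s=\frac{2\bar n}{\hbar}\int_0^tU\,dt',\qquad j(s)=\frac{J}{2\bar nU}. \tag{2}
$$

These variables absorb any dependence of $U$ on the lattice depth. A *schedule* of duration $\mathcal T$ is a bounded, piecewise continuous function $j(s)\geq0$ on $[0,\mathcal T]$. Unless stated otherwise, its bound is arbitrary.

The figure of merit is the final Fano factor $F_{\bar n,L}=\sigma^2/\bar n$. Section III shows that, for a fixed schedule, it has a limit $F$ as $\bar n,L\to\infty$ in either order. Let $F_{\min}(\mathcal T)$ be the infimum of $F$ over schedules. The band energies $\varepsilon_{\mathbf k}=2\sum_{\mu=1}^d(1-\cos k_\mu)$ fill the interval $[0,W]$, where $W=4d$. We write $\rho(\varepsilon)$ for their normalized density of states.

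**Theorem.** (a) For every $\mathcal T$ and every $\eta>0$,

$$
F_{\min}(\mathcal T)\ge\frac{1}{\pi\sqrt{1+\mathcal T^2/4}}\left[\int_0^W\sqrt{\frac{\eta\,\rho(\varepsilon)}{\varepsilon^2+\eta^2}}\,d\varepsilon\right]^2 . \tag{3}
$$

(b) In every dimension,

$$
\lim_{\mathcal T\to\infty}\mathcal T F_{\min}(\mathcal T)=C_d\equiv\frac1\pi\left[\int_0^W\sqrt{\frac{\rho(\varepsilon)}{\varepsilon}}\,d\varepsilon\right]^2 . \tag{4}
$$

(c) If $d\ge2$ and only schedules with $j\le j_0$ are allowed, then

$$
\limsup_{\mathcal T\to\infty}\mathcal TF_{\min}\le\frac1\pi\left[\int_0^W\sqrt{\frac{\rho(\varepsilon)}{\varepsilon}}\left(1+\frac1{j_0\varepsilon}\right)^{1/4}d\varepsilon\right]^2 . \tag{5}
$$

The right side of Eq. (5) is finite and tends to $C_d$ as $j_0\to\infty$. For a chain, $\rho=1/[\pi\sqrt{\varepsilon(4-\varepsilon)}]$, and the integral in Eq. (4) is $\pi^{-1/2}B(\tfrac14,\tfrac34)=\sqrt{2\pi}$. Hence $C_1=2$, and for constant $U$ the optimal variance is $\sigma^2\simeq\hbar/Ut$.

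## III. Quantum dynamics at large filling

### A. Mode equations

The fluctuations at large filling obey the Bogoliubov equations [6,7]

$$
x'=j\varepsilon\,y,\qquad y'=-(1+j\varepsilon)\,x, \tag{6}
$$

where a prime denotes $d/ds$. Take $x(0)=1$ and $y(0)=-i$, and put $S(\varepsilon)=|x(\mathcal T)|^2$. We claim that, for $\bar n\geq1$,

$$
\Big|F_{\bar n,L}-L^{-d}\sum_{\mathbf k}S(\varepsilon_{\mathbf k})\Big|\le C\bar n^{-1/2},\qquad\text{so that}\qquad F=\int_0^W\rho\,S\,d\varepsilon. \tag{7}
$$

In this section $C$ denotes constants that depend only on $d$, $\mathcal T$ and $\Theta=\int j\,ds$. The proof follows Hepp's coherent-state expansion [14], with estimates that are uniform in $L$.

Define

$$
\hat b_i=\hat a_i-\sqrt{\bar n},\quad \hat m_i=\hat b_i^\dagger\hat b_i,\quad \hat x_i=\hat b_i+\hat b_i^\dagger,\quad \hat y_i=-i(\hat b_i-\hat b_i^\dagger),
$$

and $\hat X_i=(\hat n_i-\bar n)/\sqrt{\bar n}=\hat x_i+\hat m_i/\sqrt{\bar n}$. Then $F_{\bar n,L}=\langle\hat X_i^2\rangle$. After dropping a constant and a multiple of the total number, the generator of the evolution in $s$ is

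$$
j\sum_{il}\mathsf K_{il}\hat b_i^\dagger\hat b_l+\frac14\sum_i\hat X_i^2,
$$

where the lattice Laplacian $\mathsf K$ has eigenvalues $\varepsilon_{\mathbf k}$. Let $\psi$ be the evolving state.

We first bound the probability of large $\hat m_i$. The interaction does not change $\|\hat a_{i_1}\cdots\hat a_{i_r}\psi\|^2$, which is the expectation of a function of occupation numbers. Tunneling changes each such norm at a rate of at most $4drj$ times the largest of them. All these norms are therefore at most $(e^{4d\Theta}\sqrt{\bar n})^r$. With $\Gamma=(1+e^{4d\Theta})^2$, the binomial expansion of $\hat b_i^r$ gives

$$
\langle 2^{\hat m_i}\rangle=\sum_r\frac{\|\hat b_i^r\psi\|^2}{r!}\le e^{\Gamma\bar n}.
$$

Next consider $\Phi=\langle(\hat m_i+1)^3\rangle$, which is the same on every site. Only tunneling, $\hat x_i^2$ and $\{\hat x_i,\hat m_i\}/\sqrt{\bar n}$ change $\hat m_i$, and they do so by at most two. The Cauchy–Schwarz and Hölder inequalities give

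$$
\Phi'\le C(1+j)\Phi+C\bar n^{-1/2}\langle(\hat m_i+1)^{7/2}\rangle .
$$

The range $m<2\Gamma\bar n$ contributes at most $C\Phi$ to the last term. In the remaining range, $(m+1)^{7/2}\le C2^me^{-m/2}\le C2^me^{-\Gamma\bar n}$, so that range contributes at most $C$. Gronwall's inequality yields $\Phi\le C$.

Finally, the exact Heisenberg equation is

$$
i\hat b_i'=j(\mathsf K\hat b)_i+\frac{\hat x_i}2+\hat R_i,\qquad 
\hat R_i=\frac{\hat m_i+\hat X_i\hat b_i}{2\sqrt{\bar n}}+\frac{\hat a_i}{4\bar n}.
$$

The bound on $\Phi$ gives $\|\hat R_i\psi\|+\|\hat R_i^\dagger\psi\|\le C\bar n^{-1/2}$. Apply the Heisenberg operators $\hat x_i(s)$ and $\hat y_i(s)$ to the initial state. The resulting vectors satisfy Eq. (6) with $\varepsilon\to\mathsf K$, up to a source of norm $C\bar n^{-1/2}$ on each site.

In the maximum norm over sites, $\|\mathsf K\|\le4d$. Gronwall's inequality therefore keeps these vectors within $C\bar n^{-1/2}$ of the source-free solution. The initial state is the vacuum of the $\hat b_i$, so the source-free $x$ component has squared norm $L^{-d}\sum_{\mathbf k}S(\varepsilon_{\mathbf k})$. Since $\|(\hat X_i-\hat x_i)\psi\|\le C\bar n^{-1/2}$, Eq. (7) follows.

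### B. Constant lattice

For constant $J$ and $U$, energy conservation sets the tunneling energy per site equal to $U\bar n(1-F_{\bar n,L})/2$. This energy lies between $0$ and $4dJ\bar n$. Thus $1-8dJ/U\le F_{\bar n,L}\le1$ at any filling and any time, in agreement with the direction of the change seen in Ref. [5].

At large filling, Eq. (6) gives $S=1-\sin^2(\Omega\mathcal T)/(1+j\varepsilon)$, where $\Omega^2=j\varepsilon(1+j\varepsilon)$. For $j>0$, the Riemann–Lebesgue lemma yields

$$
\lim_{\mathcal T\to\infty}F=1-\frac12\int_0^W\frac{\rho\,d\varepsilon}{1+j\varepsilon}>\frac12 . \tag{8}
$$

The plateau of a constant lattice is therefore limited to 3 dB of squeezing.

## IV. Speed limit for on-site number fluctuations

### A. Continuation in the band energy

The solutions of Eq. (6) are entire functions of $\varepsilon$, and

$$
[\operatorname{Im}(x\bar y)]'=j\operatorname{Im}\varepsilon\,(|x|^2+|y|^2).
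$$

Because $j\ge0$, we have $\operatorname{Im}(x\bar y)\ge1$ whenever $\operatorname{Im}\varepsilon\ge0$, with equality for real $\varepsilon$. The ratio $q=-y/x=q_1+iq_2$ is therefore analytic in the closed upper half-plane, with $q_2>0$. It obeys

$$
q'=1+j\varepsilon(1+q^2),\qquad q(0)=i. \tag{9}
$$

At the final time, $q_2=1/S$ on the real axis. The Herglotz representation of an analytic function with positive imaginary part then reads

$$
q(\varepsilon)=c_0+c_1\varepsilon+\frac1\pi\int_{-\infty}^\infty\left(\frac1{u-\varepsilon}-\frac u{1+u^2}\right)\frac{du}{S(u)}, \tag{10}
$$

with $c_0$ real and $c_1\ge0$.

Take $\varepsilon=i\eta$. Then $q_1'=1-2j\eta q_1q_2$, so

$$
0\le q_1\le s. \tag{11}
$$

The quantity $\Pi=|q|^2-1-sq_1$ starts at zero and satisfies $\Pi'=q_1-s-2j\eta q_2\Pi$. Thus $\Pi\le0$, which implies $q_2^2\le1+s^2/4$. The imaginary part of Eq. (10) now gives

$$
\frac1\pi\int_0^W\frac{\eta}{u^2+\eta^2}\frac{du}{S(u)}\le\sqrt{1+\mathcal T^2/4}.
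$$

For any weight $k\ge0$, the Cauchy–Schwarz inequality gives

$$
F\int_0^W\frac{k}{S}\,d\varepsilon\ge\left[\int_0^W\sqrt{\rho k}\,d\varepsilon\right]^2. \tag{12}
$$

Choosing $k=\eta/(\varepsilon^2+\eta^2)$ proves part (a).

### B. The sharp constant

The sharp bound comes from the real part of Eq. (10). There the unphysical energies $u<0$ enter with the opposite sign, so their contribution must be controlled.

**Lemma 1.** Let $\varepsilon=-\xi+i\eta$, with $\eta>0$ and $\lambda=\xi/\eta\ge2$. Every schedule satisfies $q_2(\mathcal T)\le\mathcal T/\lambda+2\lambda$.

*Proof.* Put $\Lambda=\sqrt{1+\lambda^2}$, $h=q_1-\lambda q_2$ and $D=(1+|q|^2)/q_2$. Equation (9) gives

$$
\begin{aligned}
q_1'&=1-j\xi(1+q_1^2-q_2^2)-2j\eta q_1q_2,\\
q_2'&=j\eta\,(1+h^2-\Lambda^2q_2^2),\\
D'&=2q_1/q_2-j\eta|1+q^2|^2/q_2^2,\\
(|q|^2)'&=2q_1-2j\left[\xi q_1(1+|q|^2)+\eta q_2(|q|^2-1)\right],\\
h'&=1-2j\xi\left[1+h(q_1+q_2/\lambda)\right].
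\end{aligned}
$$

The second line shows that $q_2\ge1/\Lambda$ at all times.

Suppose that $q_1<0$ at some time, and consider the last earlier zero of $q_1$. At that zero $q_2\le1$, since otherwise the first line would make $q_1$ increase. Hence $D\le\Lambda+1/\Lambda$ there. By the third line, $D$ cannot grow while $q_1<0$. Since $|q|+1/|q|\le D$, we conclude that

$$
q_1<0\quad\Longrightarrow\quad|q|\le\Lambda\ \text{ and }\ |h|\le\Lambda^2 .
$$

Whenever $|q|>\Lambda$ we thus have $q_1\ge0$, and the fourth line gives $|q|'\le1$. Therefore $|q|\le\Lambda+s$.

Whenever $h<-\Lambda^2$ we also have $q_1\ge0$. Then $q_2\ge|h|/\lambda$, and the fifth line gives $h'>0$. Since $h(0)=-\lambda$, it follows that $h\ge-\Lambda^2$.

Together these bounds give $q_2=(q_1-h)/\lambda\le(\mathcal T+\Lambda+\Lambda^2)/\lambda$. For $\lambda\geq2$ we have $\Lambda+\Lambda^2\le2\lambda^2$. ∎

For $\mathcal T\ge4$, choose $\lambda=\sqrt{\mathcal T}$, so that $q_2\le3\sqrt{\mathcal T}$. The Poisson kernel in the imaginary part of Eq. (10) is at least $1/2\eta$ on $|u+\xi|\le\eta$. The average of $1/S$ over that interval is therefore at most $3\pi\sqrt{\mathcal T}$. As $\xi$ varies, we can tile the negative axis with such intervals, each having an endpoint ratio of at most 3.

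Now introduce the odd function

$$
k(u)=\frac u{u^2+\mathcal T^{-2}}-\frac u{u^2+\mathcal T^2}.
$$

For $u>0$ it is positive, has integral $2\ln\mathcal T$ and satisfies $|d\ln k/d\ln u|\le3$. It varies by a factor of at most 27 on each tile, so

$$
\frac1\pi\int_0^\infty\frac{k(u)}{S(-u)}\,du\le162\sqrt{\mathcal T}\ln\mathcal T.
$$

Equations (10) and (11) also give

$$
\frac1\pi\int_{-\infty}^\infty\frac{k}{S}\,du=\operatorname{Re}q(i/\mathcal T)-\operatorname{Re}q(i\mathcal T)\le\mathcal T.
$$

Combining the two estimates, every schedule obeys the sum rule

$$
\frac1\pi\int_0^W\frac{k(\varepsilon)}{S(\varepsilon)}\,d\varepsilon\le\mathcal T+162\sqrt{\mathcal T}\ln\mathcal T. \tag{13}
$$

As $\mathcal T\to\infty$, $k(\varepsilon)$ increases to $1/\varepsilon$. Equation (12) and monotone convergence give $\liminf\mathcal TF_{\min}\ge C_d$.

The sum rule says that squeezing the modes in an interval $d\varepsilon$ to the level $S$ costs a time $d\varepsilon/(\pi\varepsilon S)$. The best allocation of this time is $S\propto(\varepsilon\rho)^{-1/2}$, which we now realize.

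## V. Optimal ramp and pulse sequence

In this section $0<\varepsilon\le W$ and $\omega=\sqrt\varepsilon$. We use the hyperbolic distance on the upper half-plane, with line element $|dq|/\operatorname{Im}q$. It has two properties that we need.

1. For any two points, $|\ln(\operatorname{Im}q/\operatorname{Im}\tilde q)|\le\operatorname{dist}(q,\tilde q)$.
2. A Riccati equation $q'=V(q)$ with real coefficients generates isometries. The distance from a solution to any path $\tilde q(s)$ therefore grows at a rate of at most $|\tilde q'-V(\tilde q)|/\operatorname{Im}\tilde q$.

Taking $\tilde q=i$ in Eq. (9) shows that every schedule satisfies $S\le e^{\mathcal T}$.

Let $\kappa$ be large, and replace $(s,q,j)$ by $(\kappa s,\kappa q,j/\kappa^2)$. In the rescaled variables,

$$
q'=1+j\varepsilon(q^2+\kappa^{-2}),\qquad q_{\rm initial}=\frac i\kappa,\qquad \kappa S=\frac1{\operatorname{Im}q_{\rm final}} . \tag{14}
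$$

### A. The ramp

The first stage is $j=(\tau/s)^6$ for $s_0\le s\le\tau$. We choose its starting time $s_0$ so that $j(s_0)=\kappa^2j_0$. The peak value of the original schedule is then $j_0$. Define

$$
\chi(\varepsilon)=\left(1+\frac1{j_0\varepsilon}\right)^{1/2},\qquad
\Delta(z)=\begin{cases}2\operatorname{artanh}(3/2z),&z\ge3,\\ \ln3+\frac32\ln(3/z),&z<3.\end{cases}
$$

**Lemma 2.** At the end of the ramp,

$$
\operatorname{dist}(q,i/\omega)\le\ln\chi+\Delta(\omega\tau)+W/(2\kappa^2).
$$

*Proof.* Put $w=(\kappa^{-2}+1/j\varepsilon)^{1/2}$ and $\zeta=q/w$. Then

$$
\zeta'=j\varepsilon w\,(\zeta^2-2\alpha\zeta+1),\qquad
\alpha=\frac{3}{2s\,j^2\varepsilon^2w^3}\le\frac{3s^2}{2\omega\tau^3},
$$

and initially $\operatorname{dist}(\zeta,i)=\ln\chi$.

The function $\alpha$ increases with $s$. While $\alpha<1$, the instantaneous fixed point $\alpha+i\sqrt{1-\alpha^2}$ moves away from $i$ along a geodesic, and lies at distance $\operatorname{artanh}\alpha$ from it. Property 2 and the triangle inequality give

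$$
\operatorname{dist}(\zeta,i)\le\ln\chi+2\operatorname{artanh}\alpha.
$$

This covers the whole ramp if $\omega\tau\ge3$.

If $\omega\tau<3$, use this bound up to $s_f=\tau\sqrt{\omega\tau/3}$, where $\alpha\le1/2$. After the later of $s_0$ and $s_f$, use property 2 with the constant path $i$. It bounds the growth rate by $w'/w\le3/s$, which integrates to at most $\frac32\ln(3/\omega\tau)$.

Finally, $\operatorname{dist}(iw(\tau),i/\omega)=\frac12\ln(1+\varepsilon/\kappa^2)\le W/(2\kappa^2)$. ∎

### B. The pulses

The second stage alternates holds at $j=0$ with short tunneling pulses. We design it with reference dynamics in which $q'=1$ during a hold and $q'=j\varepsilon q^2$ during a pulse. The next lemma is ladder synthesis [13] in this setting.

**Lemma 3.** Let $P(\varepsilon)$ be a nonconstant real polynomial with $P(0)=1$ and $P>0$ for $\varepsilon\ge0$. There is a finite sequence of holds and pulses, with positive lengths and areas, whose reference dynamics takes $q=i/\omega$ to a point with $\operatorname{Im}q=1/(\omega P)$. Its total hold time is

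$$
\mathcal M=\frac1\pi\int_0^\infty\left[2\left(\frac1{P(\omega^2)}-1\right)+\ln P(\omega^2)\right]\frac{d\omega}{\omega^2}. \tag{15}
$$

*Proof.* Write $p=-i\omega$ and $q=B(p)/[pA(p)]$, starting from $A=B=1$. A pulse of area $\theta=\int j\,ds$ maps $A\to A+\theta pB$. A hold of length $\beta$ maps $B\to B+\beta pA$. Both operations preserve

$$
A(p)B(-p)+A(-p)B(p)=2, \tag{16}
$$

so $\operatorname{Im}q=1/(\omega|A|^2)$.

Factor $P(-p^2)=A(p)A(-p)$, where $A$ is a real polynomial with $A(0)=1$ and no zeros in $\operatorname{Re}p\ge0$. Since $A(p)$ and $A(-p)$ are coprime, Eq. (16) has a unique solution with $\deg B<\deg A$. It satisfies $B(0)=1$. The ratio $B/A$ is analytic for $\operatorname{Re}p\geq0$, vanishes at infinity and has real part $1/P$ on the imaginary axis. Therefore

$$
\frac BA=\frac{2p}\pi\int_0^\infty\frac{d\omega}{P(\omega^2)(p^2+\omega^2)} . \tag{17}
$$

Its real part is positive, so $B$ has no zeros in $\operatorname{Re}p\ge0$. Equation (17) also gives $B/A\sim1/(\theta p)$ at infinity, for some $\theta>0$.

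Remove a last pulse of this area by setting $A_1=A-\theta pB$. Then $\deg A_1\le\deg B$, and Eq. (16) holds for $(A_1,B)$. If $B$ is constant, then $A_1=B=1$ and we are done. Otherwise the leading coefficient in Eq. (16) forces $\deg A_1<\deg B$. We can then repeat the argument with the roles of the two polynomials exchanged, which removes a hold. The degrees decrease, so this procedure terminates and gives the whole sequence.

The total hold time is $dB/dp$ at $p=0$. For $p>0$, the Poisson formula gives

$$
\ln A(p)=\frac p\pi\int_0^\infty\frac{\ln P(\omega^2)}{p^2+\omega^2}\,d\omega .
$$

Subtract 1 from Eq. (17), add this expression, divide by $p$ and let $p\to0$. The result is Eq. (15). ∎

Now implement the sequence in Eq. (14), using rectangular pulses of total rescaled duration $\delta$. The true and reference equations differ only during the pulses, by $1+j\varepsilon\kappa^{-2}$. Along the reference solution, $1/\operatorname{Im}q=\omega|A|^2$ is bounded uniformly on the band. Lemma 2 and properties 1 and 2 give

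$$
\kappa S\le\chi\,\omega P\,e^{\Delta(\omega\tau)}\,e^{C(\delta+\kappa^{-2})}, \tag{18}
$$

where $C$ depends only on $P$ and $W$. For fixed $\delta$ and large $\kappa$, the pulse heights in the original schedule are below $j_0$.

The duration of the original schedule is at most $\kappa(\tau+\mathcal M+\delta)$, and a final hold does not change $S$. We may therefore choose $\kappa=\mathcal T/(\tau+\mathcal M+\delta)$. Letting $\mathcal T\to\infty$ and then $\delta\to0$ gives

$$
\limsup_{\mathcal T\to\infty}\mathcal TF_{\min}\le(\tau+\mathcal M)\int_0^W\rho\,\chi\,\omega P\,e^{\Delta(\omega\tau)}\,d\varepsilon . \tag{19}
$$

For part (c) we keep $\chi$ as defined above. For part (b) we first let $j_0\to\infty$ at fixed $\kappa$. The bound $S\le e^{\mathcal T}$ permits the reverse Fatou lemma, so Eq. (19) then holds with $\chi=1$. In both cases $\rho\chi\varepsilon^{-1/4}$ is integrable.

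### C. Choice of the polynomial

Fix a polynomial $\varphi$ that is positive on $[0,2W]$. For small $\varepsilon_*>0$, set

$$
f(\varepsilon)=\varphi(\varepsilon)^2(\varepsilon+\varepsilon_*)^{-3/4},\qquad\tau=\varepsilon_*^{-1/2}.
$$

Constants below may depend on $\varphi$ and $W$, but not on $\varepsilon_*$.

We use Bernstein's approximation theorem [15]. It states that a function analytic and bounded by $K$ inside the Bernstein ellipse of parameter $\varrho$ has polynomial approximations of degree $N$, on the focal interval, with error at most $2K\varrho^{-N}/(\varrho-1)$.

Apply it to $\sqrt f$ on the ellipse with foci $0$ and $2W$ that passes through $-\varepsilon_*/2$. Here $\varrho-1$ is of order $\sqrt{\varepsilon_*}$ and $K=O(\varepsilon_*^{-3/8})$. We obtain a real polynomial $Q$ of degree at most

$$
N=\lceil C\varepsilon_*^{-1/2}\ln(1/\varepsilon_*)\rceil,
$$

with $|Q/\sqrt f-1|\le\varepsilon_*$ on $[0,2W]$. Define

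$$
P(\varepsilon)=\frac{Q(\varepsilon)^2}{Q(0)^2}+\left(\frac{\varepsilon}{2W}\right)^N .
$$

Then $P(0)=1$, and as $\varepsilon_*\to0$ the following hold uniformly:

- On $[0,W]$, $f(0)P=[1+o(1)]f$.
- On $[0,2W]$, $[1-o(1)]f/f(0)\le P\le C$.
- For $\varepsilon\ge2W$, $1\le P\le C(2\varepsilon/W)^{2N}$.

The last upper bound is Chebyshev's bound on the growth of a polynomial outside an interval.

We first estimate the hold time (15). Markov's inequality gives $|P-1|\le CN^2\omega^2$ on $[0,2W]$. For a small constant $c$, the range $\omega<c/N$ therefore contributes $O(N)$. The logarithmic term over $\omega>c/N$ contributes at most $O(N)$ as well. The term $1/P-1$ is non-positive for $\varepsilon\geq2W$.

In the remaining range, use the lower bound on $P$ and $(\omega^2+\varepsilon_*)^{3/4}\le\omega^{3/2}+\varepsilon_*^{3/4}$. The second summand again contributes $O(N)$. Since $f(0)=\varphi(0)^2\varepsilon_*^{-3/4}$ is much larger than both $N$ and $\tau$, we find

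$$
\limsup_{\varepsilon_*\to0}\frac{\tau+\mathcal M}{f(0)}\le\frac1\pi\int_0^{2W}\frac{\varepsilon^{-3/4}}{\varphi^2}\,d\varepsilon . \tag{20}
$$

Next, $e^{\Delta(z)}\le C\max(1,z^{-3/2})$. Considering $\varepsilon<\varepsilon_*$ and $\varepsilon\geq\varepsilon_*$ separately gives $\omega fe^{\Delta(\omega\tau)}\le C\varepsilon^{-1/4}$. The left side converges pointwise to $\varphi^2\varepsilon^{-1/4}$. By dominated convergence, Eqs. (19) and (20) imply

$$
\limsup_{\mathcal T\to\infty}\mathcal TF_{\min}\le\frac1\pi\int_0^{2W}\frac{g_1}{\varphi^2}\,d\varepsilon\int_0^{2W}g_2\,\varphi^2\,d\varepsilon . \tag{21}
$$

Here $g_1=\varepsilon^{-3/4}$ and $g_2=\rho\chi\varepsilon^{-1/4}$, with $g_2=0$ beyond $W$. Both weights are integrable.

Take $\varphi^2$ to be $\sqrt{g_1/g_2}$ clipped to the interval $[1/r,r]$. Each integral in Eq. (21) is then at most $\int\sqrt{g_1g_2}\,d\varepsilon+O(1/r)$. This choice of $\varphi$ is an almost-everywhere limit of polynomials that are uniformly bounded above and away from zero, so Eq. (21) holds for it too. Letting $r\to\infty$ gives

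$$
\limsup_{\mathcal T\to\infty}\mathcal TF_{\min}\le\frac1\pi\left[\int_0^W\sqrt{\frac{\rho\chi}{\varepsilon}}\,d\varepsilon\right]^2 .
$$

This proves part (c). With $\chi=1$ it matches the lower bound of Sec. IV and completes part (b). ∎

### D. Comparison with earlier protocols

Omitting the pulses amounts to setting $P=1$ and $\mathcal M=0$ in Eq. (19). The ramp $J\propto t^{-6}$ alone therefore has the optimal order $F=O(1/\mathcal T)$. The pulses serve to reach the optimal constant.

The exponential sweep of Ref. [6] squeezes a wide range of band energies equally, to $F\simeq\hbar\gamma/(2\pi\bar nU)$. Sweeping from $J\sim\bar nU$ to freeze-out takes a time of about $2\gamma^{-1}\ln(\bar nU/\hbar\gamma)$. This gives the estimate $F\approx2\ln\mathcal T/(\pi\mathcal T)$, which we use only for comparison. Equation (13) explains the logarithm: the sweep spends time on energies that carry little or no weight in $\rho$.

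The optimum can also be expressed through the readout relation of Ref. [5], $t_{\rm col}/t_{\rm rev}=1/(2\pi\sigma)$ with $t_{\rm rev}=2\pi\hbar/U$. If $U$ is the same during preparation and readout, Eq. (4) corresponds to

$$
t_{\rm col}\simeq\sqrt{\frac{t\,t_{\rm rev}}{\pi C_d}} . \tag{22}
$$

The best collapse time thus grows as the square root of the preparation time. On the plateau (8) of a constant lattice, it exceeds its Poissonian value by less than a factor of $\sqrt2$.

## VI. Conclusions

We have determined the fastest possible evolution from Poissonian to sub-Poissonian statistics under lattice-depth control at large filling. The Fano factor can be reduced to $[C_d+o(1)]/\mathcal T$ and no further. A power-law ramp followed by a pulse sequence, obtained by polynomial factorization and division, approaches this value. The exponential squeezing of a double well has no counterpart in an infinite lattice, where one schedule must act on a continuum of modes.

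The theorem concerns the homogeneous single-band model, with $\bar n,L\to\infty$ taken before $\mathcal T\to\infty$. Equation (7) transfers the performance of each fixed schedule to sufficiently large finite systems, but it does not cover the filling $\bar n\approx1.5$ of Ref. [5]. In one dimension our construction also needs an increasingly large initial value of $J/\bar nU$. The optimum at filling of order one, and the effect of allowing $J$ to change sign, are not settled here.
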